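# The saturation number of every oriented graph is O(n log n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every nonempty finite family of oriented graphs has saturation number $O(n\log n)$. This is best possible, and no $o(n^2)$ bound valid for every oriented graph was previously known. For every integer $h\ge4$ we construct a single oriented graph with saturation number $\Theta(n(\log n)^{1/h})$, so infinitely many orders of magnitude occur. These results answer two questions of Bošković and Keszegh. The method also gives a universal $O(n\log n)$ bound for minimum-label saturation of edge-ordered graphs, which we show is sharp up to a factor $\log\log n$.

## 1. Introduction

An *oriented graph* is a digraph with no loops and at most one arc between any two vertices. Subgraphs need not be induced, and every forbidden graph is assumed to have an edge. An oriented graph is *$\mathcal F$-saturated* if it contains no member of $\mathcal F$, but adding an arc between any two nonadjacent vertices, in either direction, creates one. Let $\mathrm{sat}(n,\mathcal F)$ be the least number of arcs in such a graph on $n$ vertices, and write $\mathrm{sat}(n,G)$ when $\mathcal F=\{G\}$.

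### Previous results

For undirected graphs, Kászonyi and Tuza [6] proved that saturation numbers are always $O(n)$. This fails for oriented graphs. The directed triangle has saturation number $\Theta(n\log n)$, by work of Katona and Szemerédi [7] and Füredi, Horak, Pareek and Zhu [3], together with an observation of Alon and Fox recorded in [2]. For an arbitrary oriented graph $G$, the known upper bound was $\mathrm{sat}(n,G)<\binom n2$ for large $n$, due to Jacobson and Tennenhouse [5].

Bošković and Keszegh [1] proved an $O(n)$ bound for acyclic $G$, adapting an argument of Pikhurko [8], and an $O(n\log n)$ bound for some special classes. They showed that the four orders $1$, $n$, $n\sqrt{\log n}$ and $n\log n$ occur. They asked whether there is a nontrivial universal upper bound, and whether only finitely many orders occur [1, Questions 4.1 and 4.3].

### New results

**Theorem 1.** For every nonempty finite family $\mathcal F$ of oriented graphs, $\mathrm{sat}(n,\mathcal F)=O(n\log n)$.

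Finiteness is necessary: if all directed cycles are forbidden, every saturated graph is a transitive tournament.

Suppose that the ends of every arc of $G$ are joined by a directed path of length two, in one direction or the other. Then $\mathrm{sat}(n,G)=\Omega(n\log n)$ by [1]. Theorem 1 therefore gives $\mathrm{sat}(n,G)=\Theta(n\log n)$ for all such $G$.

**Theorem 2.** For every integer $h\ge4$ there is an oriented graph $G$ on $4h-1$ vertices with
$$\mathrm{sat}(n,G)=\Theta\big(n(\log n)^{1/h}\big).$$

An *edge-ordered graph* is a graph with a linear order on its edges, which copies must respect. Following [2], let $\mathrm{sat}_m(n,\mathcal F)$ be the least number of edges in an $n$-vertex $\mathcal F$-free edge-ordered graph in which adding any missing edge as the new smallest edge creates a member of $\mathcal F$. Define $\mathrm{sat}_e$ by requiring this for every position of the new edge. Thus $\mathrm{sat}_m\le\mathrm{sat}_e$.

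No universal subquadratic bound was known for either function. For a particular edge-ordered diamond $D_0$, both were known to lie between $\Omega(n\sqrt{\log n})$ and $O(n\log n/\log\log n)$ [2].

**Theorem 3.**

(a) For every nonempty finite family $\mathcal F$ of edge-ordered graphs, $\mathrm{sat}_m(n,\mathcal F)=O(n\log n)$.

(b) Let $ab$ be the smallest edge of $G$. If $a,b$ have common neighbours $v,w$ with $av<aw$ and $bv>bw$, then $\mathrm{sat}_m(n,G)=\Omega(n\log n/\log\log n)$.

(c) There is a nonempty finite family $\mathcal F$ with $\mathrm{sat}_e(n,\mathcal F)=\binom n2$ for all $n$.

The diamond $D_0$ satisfies the hypothesis of (b), so both of its saturation functions are $\Theta(n\log n/\log\log n)$. It is conjectured in [2] that $\mathrm{sat}_e(n,G)=O(n\log n)$ for every single graph $G$. We do not settle this. Part (a) proves the analogue for $\mathrm{sat}_m$, and part (c) shows that the conjecture does not extend to finite families.

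### Methods

The difficulty in Theorem 1 is that gadgets which block different arcs may together contain a forbidden graph. We first pass, at a cost of $O(n)$ arcs, to a class of graphs in which gadgets can be nested freely. A spectral argument then supplies one gadget that blocks both directions of a pair.

Lemma 8 adapts the idea of Kászonyi and Tuza [6] of adding dominating vertices for as long as possible. Theorem 2 builds on the use of a pendant arc in the $n\sqrt{\log n}$ example of [1]. The two short probabilistic arguments are versions of the covering argument of Hansel [4] and Katona and Szemerédi [7].

## 2. A lemma on 2-sums

The graphs in this section are simple and undirected. A *double* of $G$ along an edge $uv$ is obtained from two disjoint copies of $G-uv$ by identifying the two copies of the pair $\{u,v\}$, using either bijection.

**Lemma 4.** Every nonempty finite family $\mathcal G$ of 2-connected graphs has a member $G$ such that no double of $G$ contains a member of $\mathcal G$.

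*Proof.* For distinct edges $f,g$ of a graph $J$, let $d_J(f,g)+2$ be the length of a shortest cycle containing both. Put $d_J(f,g)=\infty$ if there is no such cycle. For $0<\lambda\le1$, let $Q_J$ be the symmetric matrix indexed by $E(J)$ with zero diagonal and
$$Q_J(f,g)=\lambda^{d_J(f,g)}\qquad(f\ne g),$$
where $\lambda^\infty=0$. Let $\rho(J)$ be its spectral radius. If $J'\subseteq J$, then $Q_{J'}$ is entrywise at most a principal submatrix of $Q_J$, so $\rho(J')\le\rho(J)$.

In a 2-connected graph, any two edges lie on a common cycle. Hence $\min_{G\in\mathcal G}\rho(G)$ is continuous in $\lambda$, tends to $0$ as $\lambda\to0$, and is at least $2$ at $\lambda=1$. Fix $\lambda$ so that this minimum is $1/2$, and let $G$ attain it. Write $Q=Q_G$. By the Perron–Frobenius theorem there is a positive vector $x$ with $Qx=x/2$.

Let $J$ be a double of $G$ along $e=uv$. Write $f_1,f_2$ for the two copies of an edge $f\ne e$. A cycle of $J$ either lies in one copy of $G-e$ or consists of one $u$–$v$ path in each copy. Each such path forms a cycle of $G$ together with $e$. Therefore
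$$d_J(f_i,g_i)\ge d_G(f,g)\quad(f\neq g),\qquad d_J(f_1,g_2)\ge d_G(f,e)+d_G(e,g),$$
where the second inequality includes the case $f=g$.

Put $y(f_i)=x(f)$. Then
$$
\begin{aligned}
(Q_Jy)(f_i)&\le\sum_{g\ne e}Q(f,g)x(g)+Q(f,e)\sum_{g\ne e}Q(e,g)x(g)\\
&=\Big(\tfrac12x(f)-Q(f,e)x(e)\Big)+\tfrac12Q(f,e)x(e)<\tfrac12\,y(f_i).
\end{aligned}
$$
Since $y$ is positive, $\rho(J)<1/2$. Every member of $\mathcal G$ has $\rho\ge1/2$, so none is a subgraph of $J$. ∎

## 3. The universal upper bound

A *$k$-class* is an isomorphism-closed class of finite oriented graphs such that:

- it is closed under taking subgraphs;
- it contains all edgeless graphs, but not all graphs;
- every nonmember has a subgraph on at most $k$ vertices that is a nonmember.

A $k$-class is determined by its members on at most $k$ vertices, so there are only finitely many $k$-classes. If $\mathcal F$ is nonempty and its members have at most $k$ vertices, the $\mathcal F$-free graphs form a $k$-class. Theorem 1 thus follows from the next statement by adding arcs greedily.

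**Theorem 5.** For every $k$ there is a constant $c_k$ with the following property. For every $k$-class $\mathcal C$ and every $n\ge2$, there is an $n$-vertex graph $X\in\mathcal C$ such that every member of $\mathcal C$ obtained from $X$ by adding arcs has at most $c_kn\log n$ arcs.

As there are finitely many $k$-classes, it suffices to prove this with a constant depending on $\mathcal C$. Fix $\mathcal C$, and write $E_p$ for the edgeless graph on $p$ vertices.

### 3.1. A minimal link

For a vertex $a$ of $A$, let $A[a\leftarrow X]$ be obtained by replacing $a$ with a copy of $X$. Every vertex of $X$ inherits the in- and out-neighbours of $a$. Call $a$ *clonable* for a class if $A[a\leftarrow E_p]$ belongs to the class for all $p$.

If $a$ is clonable for $\mathcal C$, its *link* is
$$\mathcal L(A,a)=\{X: A[a\leftarrow X]\in\mathcal C\}.$$
This is a $k$-class contained in $\mathcal C$. For the third condition, note that a subgraph of $A[a\leftarrow X]$ on at most $k$ vertices lies in $A[a\leftarrow X']$ for some $X'\subseteq X$ on at most $k$ vertices.

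Links exist, since $A$ may be a single vertex, and there are finitely many. Fix an inclusion-minimal link $\mathcal M=\mathcal L(A,a)$.

**Lemma 6.** If a vertex $b$ of $B$ is clonable for $\mathcal M$, then $B[b\leftarrow X]\in\mathcal M$ for every $X\in\mathcal M$.

*Proof.* We have
$$A\big[a\leftarrow B[b\leftarrow X]\big]=\big(A[a\leftarrow B]\big)[b\leftarrow X].\tag{1}$$
Hence $\{X:B[b\leftarrow X]\in\mathcal M\}$ is the link $\mathcal L(A[a\leftarrow B],b)$. It is contained in $\mathcal M$, because $X\subseteq B[b\leftarrow X]$. By minimality it equals $\mathcal M$. ∎

### 3.2. Blocking both directions

Let $H(t)$ be the blow-up of $H$ in which every vertex is replaced by $E_t$. Define
$$\mathcal K=\{H:H(t)\in\mathcal M\text{ for all }t\}.$$
A subgraph of $H(t)$ on at most $k$ vertices embeds in $H'(k)$ for some $H'\subseteq H$ on at most $k$ vertices. So $\mathcal K$ is a $k$-class, and $H\in\mathcal K$ if and only if $H(k)\in\mathcal M$.

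**Lemma 7.** Some $H\in\mathcal K$ has nonadjacent vertices $u,v$ such that neither $H+\overrightarrow{uv}$ nor $H+\overrightarrow{vu}$ belongs to $\mathcal K$.

*Proof.* We first show that $\mathcal K$ is closed under substitution. Let $H_1,H_2\in\mathcal K$ and $b\in V(H_1)$. Obtain $B$ from $H_1$ by replacing every vertex except $b$ with $E_t$. Then $b$ is clonable for $\mathcal M$, so Lemma 6 gives
$$\big(H_1[b\leftarrow H_2]\big)(t)=B[b\leftarrow H_2(t)]\in\mathcal M.$$

Substituting into $E_2$ shows that $\mathcal K$ is closed under disjoint unions. It is also closed under gluing two graphs at one vertex, since the result is a subgraph of a substitution. Hence every subgraph-minimal nonmember of $\mathcal K$ is a single arc or has a 2-connected underlying graph. If a single arc is a nonmember, take $H=E_2$.

Otherwise, apply Lemma 4 to the underlying graphs of the finitely many minimal nonmembers. Let $F$ be a minimal nonmember whose underlying graph is the one given by the lemma, and let $\overrightarrow{xy}$ be an arc of $F$. Form $H$ from two copies of $F-\overrightarrow{xy}$ by identifying
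$$u=x_1=y_2,\qquad v=y_1=x_2.$$
By Lemma 4, $H$ contains no minimal nonmember, so $H\in\mathcal K$. Adding $\overrightarrow{uv}$ completes the first copy of $F$, and adding $\overrightarrow{vu}$ completes the second. ∎

For a graph $B$ with specified nonadjacent vertices $u,v$, let $B[X,Y]$ be the result of substituting $X$ for $u$ and $Y$ for $v$.

**Lemma 8.** There is a graph $B$ with nonadjacent vertices $u,v$ such that:

(i) $B[X,Y]\in\mathcal M$ for all $X,Y\in\mathcal M$;

(ii) if $p>k$ and a member of $\mathcal M$ contains $B[E_p,E_q]$, then it has at most $2kp$ arcs between $E_p$ and $E_q$.

*Proof.* Take $H,u,v$ from Lemma 7, and replace every vertex other than $u,v$ with $E_k$. Add $i+j$ new vertices with the same in- and out-neighbours as $u$. Give $i$ of them an arc to $v$, and the other $j$ an arc from $v$. Call the result $B_{i,j}$.

Call $(i,j)$ *good* if $B_{i,j}[E_p,E_q]\in\mathcal M$ for all $p,q$. Since $\mathcal M$ is a $k$-class, this is equivalent to $B_{i,j}[E_k,E_k]\in\mathcal M$. The pair $(0,0)$ is good. Every good pair has $i,j<k$, because neither $(H+\overrightarrow{uv})(k)$ nor $(H+\overrightarrow{vu})(k)$ is in $\mathcal M$. Let $B=B_{i,j}$ for a good pair with $i+j$ maximal.

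For (i), apply Lemma 6 at $u$ to get $B[X,E_q]\in\mathcal M$ for every $q$. Then apply it at $v$.

For (ii), suppose that a vertex $w$ of $E_p$ has $k$ out-neighbours in $E_q$. These out-neighbours, together with $w$, another $k$ vertices of $E_p$, and $B-\{u,v\}$, contain $B_{i+1,j}[E_k,E_k]$. This contradicts maximality. Similarly, $k$ in-neighbours would give $B_{i,j+1}[E_k,E_k]$. ∎

### 3.3. Proof of Theorem 5

Let $\beta=|V(B)|-2$. Define graphs $X_m$ on $m$ vertices recursively. For $m\le\beta+2k+2$ put $X_m=E_m$. Otherwise put
$$X_m=B[X_p,X_q],\qquad p=\lceil(m-\beta)/2\rceil,\quad q=\lfloor(m-\beta)/2\rfloor.$$
By Lemma 8(i), $X_m\in\mathcal M$.

Let $g(m)$ be the largest number of arcs in a member of $\mathcal M$ obtained from $X_m$ by adding arcs. Lemma 8(ii) gives
$$g(m)\le g(p)+g(q)+(\beta+2k)m,$$
so $g(m)=O(m\log m)$.

For large $n$, take $X=A[a\leftarrow X_m]\in\mathcal C$ with $m=n-|V(A)|+1$. Suppose that $X'\in\mathcal C$ is obtained from $X$ by adding arcs, and let $Y$ be its subgraph induced on $V(X_m)$. Then $A[a\leftarrow Y]\subseteq X'$, so $Y\in\mathcal M$. Thus $X'$ has at most $|V(A)|\,n+g(m)=O(n\log n)$ arcs. This proves Theorems 5 and 1. ∎

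## 4. Infinitely many orders of magnitude

Fix $r=h-3\ge1$. For sets $U,V$, the notation $U\to V$ means that all arcs from $U$ to $V$ are present. Indices are taken modulo 3. Implicit constants in this section depend only on $r$.

### 4.1. The forbidden graph

Let $T=\{t_0,t_1,t_2\}$ and $P=\{p_0,p_1,p_2\}$. Let $S$ have size $r$, and let $W=W_0\cup W_1\cup W_2$ with each $|W_i|=r+1$. The graph $Z$ on the disjoint union $T\cup P\cup S\cup W$ has the arcs
$$t_i\to t_{i+1},\qquad p_i\to p_{i+1},\qquad W_i\to W_{i+1},$$
$$t_{i+1}\to p_i\to\{t_{i-1},t_i\},$$
$$T\to W\to P\to S\to T,\qquad W\to S.$$
Obtain $D$ from $Z$ by adding a vertex $z$ with
$$\{t_0,p_1\}\cup S\to z\to t_2.$$
Obtain $G$ from $D$ by adding a vertex $\ell$ and the single arc $\ell\to t_0$. Then $G$ has $4r+11=4h-1$ vertices.

We use four properties.

**(P1)** The vertex $t_0$ is adjacent to every other vertex of $D$. Its in-neighbourhood in $D$ is $I=\{p_0,p_1,t_2\}\cup S$, of size $r+3$. We have $p_0\to I\setminus\{p_0\}$, and every vertex of $I\setminus\{p_0\}$ has at least two in-neighbours in $I$.

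**(P2)** Every vertex of $D$ other than $t_1$ and $z$ has in-degree at least $r+4$ in $G$.

**(P3)** We have $p_1\to\{t_0\}\cup S$ and $\{p_1,t_0\}\cup S\to\{t_1,z\}$. Every out-neighbour of $t_1$ or $z$ has an arc to $p_1$.

**(P4)** The ends of every arc of $D$ are joined in $D$ by a directed path of length two, in one direction or the other.

Properties (P1)–(P3) are read off from the definition. For (P4), an arc $s\to z$ with $s\in S$ has the path $s\to t_0\to z$. Every other arc lies on a directed triangle: one inside $T$, $P$ or $W$, or one of
$$t\,w\,p\ \ (p\to t),\qquad t\,w\,s,\qquad p_i\,s\,t_{i+1},\qquad t_0\,z\,t_2,\qquad p_1\,z\,t_2,$$
where $t\in T$, $w\in W$, $p\in P$ and $s\in S$.

**Lemma 9.** Let $\varphi$ embed $D$ in $H$. If a vertex $u\notin\varphi(V(D))$ satisfies
$$\varphi(\{p_0,t_2\}\cup S)\to u\to\varphi(t_1),$$
then $H$ contains $G$.

*Proof.* The map $\sigma$ that sends $t_i\mapsto t_{i-1}$ and $p_i\mapsto p_{i-1}$ and fixes $S\cup W$ is an automorphism of $Z$. Extend $\varphi\circ\sigma$ by $z\mapsto u$ and $\ell\mapsto\varphi(z)$. ∎

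### 4.2. The lower bound

Let $H$ be $G$-saturated with $n$ vertices and at most $Ln$ arcs, where $L\ge1$ and $n$ is large. We show that $L^{r+3}=\Omega(\log n)$. We may assume $L\le\sqrt{\log n}$.

Call a vertex $v$ a *top* if $v=\varphi_v(t_0)$ for some embedding $\varphi_v$ of $D$ in $H$. Fix one such embedding for each top, and put $p(v)=\varphi_v(p_0)$. Let $R$ be the set of vertices that are not tops.

Since $H$ is $G$-free, (P1) gives $N^-(v)=\varphi_v(I)$ for every top $v$. So a top has in-degree $r+3$, while by (P2) its in-neighbours have larger in-degree. It follows that no two tops are adjacent.

If we add an arc whose head is in $R$, it cannot play the role of $\ell\to t_0$ in the resulting copy of $G$, since its head would then be a top. It must therefore play the role of an arc of $D$.

**Claim 1.** $|R|=O(Ln/\log n)$.

*Proof.* By (P4) and the preceding paragraph, any two nonadjacent vertices of $R$ are joined in $H$ by a directed path of length two.

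Give every vertex of $H$ an independent uniform sign. Say that $u$ *survives* if all its out-neighbours are positive and all its in-neighbours are negative. This has probability $2^{-\deg u}$. The ends of a directed path of length two cannot both survive, so the survivors in $R$ are pairwise adjacent.

We may assume $|R|\ge\sqrt n$. At least half the vertices of $R$ have degree at most $d=\lceil4Ln/|R|\rceil$, and at most $d+1$ of these survive. Taking expectations gives $|R|\,2^{-d-1}\le d+1$. Hence $d=\Omega(\log n)$, which proves the claim. ∎

**Claim 2.** If $v$ is a top and $w\in R$ is not adjacent to $v$, then $w\to p(v)$.

*Proof.* Add the arc $v\to w$, and let $\psi$ embed $G$ in the resulting graph. The new arc is the image of an arc of $D$. Since $v$ still has in-degree $r+3$, (P2) shows that $v$ is $\psi(t_1)$ or $\psi(z)$.

By (P3), $w\to\psi(p_1)$, and $\psi(p_1)$ is a vertex of $N^-(v)$ with at least $r+1$ out-neighbours in $N^-(v)$. By (P1), every vertex of $N^-(v)$ other than $p(v)$ has at most $r$ out-neighbours there. Hence $\psi(p_1)=p(v)$. ∎

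Put $\Delta=8L$, and call a top *light* if its degree is at most $\Delta$. At most $n/4$ vertices have larger degree, and $|R|\le n/4$ by Claim 1. So there are at least $n/2$ light tops.

Let $\Pi=\{p(v):v\text{ is a light top}\}\subseteq R$. For $p\in\Pi$, let $R_p$ be the set of vertices of $R$ with no arc to $p$. Claim 2 gives $|R_p|\le\Delta$. For distinct $p,p'\in\Pi$, we have $p\in R_{p'}$ or $p'\in R_p$. Thus $\binom{|\Pi|}2\le\Delta|\Pi|$, and so $|\Pi|\le2\Delta+1$.

Define the *signature* of a light top $v$ to be
$$\big(p(v),\ \varphi_v(t_2),\ \varphi_v(S),\ \varphi_v(t_1)\big).$$
All its vertices are neighbours of $v$, so they lie in $R$. The $r+1$ vertices of $\varphi_v(\{t_2\}\cup S)$ are out-neighbours of $p(v)$, so they lie in $R_{p(v)}$. Hence there are at most $(2\Delta+1)\Delta^{r+1}|R|$ signatures.

By Lemma 9, every light top with the same signature as $v$ lies in $\varphi_v(V(D))$. Therefore
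$$\frac n2\le|V(D)|\,(2\Delta+1)\Delta^{r+1}|R|=O\!\left(\frac{L^{r+3}\,n}{\log n}\right),$$
as required.

### 4.3. The upper bound

Let $y=\lceil(\log n)^{1/(r+3)}\rceil$, and take three new disjoint sets $P^*,T^*,S^*$ of size $y$. A *label* is a triple
$$\alpha=(p,c,S')\in P^*\times T^*\times\binom{S^*}{r}.$$
There are $\mu=y^2\binom yr=\Theta(y^{r+2})$ labels. Put
$$K=\{p_1,p_2,z\}\cup W\cup P^*\cup T^*\cup S^*.$$
Write $n-|K|-1=m(\mu+1)+q$ with $0\le q\le\mu$, and fix a set of $q$ labels. All these parameters now stay fixed.

For any oriented graph $J$, define $H_J$ as follows.

1. Let $X=V(J)\cup\{x_0\}$, where $x_0$ is a new vertex. In $D-t_0$, replace $t_1,p_0,t_2,S$ by the independent sets $X,P^*,T^*,S^*$ respectively.
2. Add the arcs of $J$.
3. Add a vertex $\tau(x,\alpha)$ for every $x\in V(J)$ and every label $\alpha$, and also for $x=x_0$ and each of the $q$ fixed labels. For $\alpha=(p,c,S')$, its arcs are
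$$\{p,c,p_1\}\cup S'\ \to\ \tau(x,\alpha)\ \to\ \{x,z,p_2\}\cup W.$$

If $J$ has $m$ vertices, then $H_J$ has $n$ vertices. For each $\tau(x,\alpha)$ there is an embedding $\varphi_{x,\alpha}$ of $D$ that sends $t_0,t_1,p_0,t_2,S$ to $\tau(x,\alpha),x,p,c,S'$ and fixes the other vertices.

**Claim 3.** If $J$ is edgeless, then $H_J$ is $G$-free.

*Proof.* Collapse $S$ to a vertex $s$ and each $W_i$ to a vertex. This turns $Z$ into a tournament $Z_0$ on ten vertices. In $Z_0$, the vertex $s$ has out-degree 3, the vertices of $P$ have out-degree 4, and all others have out-degree 5.

An automorphism of $Z_0$ therefore fixes $s$ and preserves $P$, the set $T=N^+(s)$, and the three remaining vertices. It acts on $T$ by a cyclic shift. It acts on $P$ by the same shift, since $p_i$ is the only out-neighbour of $t_{i+1}$ in $P$.

There is a natural homomorphism $\pi:H_J\to Z_0$, which sends all $\tau$-vertices to $t_0$ and sends $X\cup\{z\}$ to $t_1$. Suppose that $\psi$ embeds $G$ in $H_J$. Choosing one vertex from $S$ and from each $W_i$ gives a copy of $Z_0$ in $Z$. On every such copy, $\pi\psi$ is a homomorphism from a tournament to itself, hence an automorphism. So for some $j$,
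$$\pi\psi(t_i)=t_{i+j},\qquad\pi\psi(p_i)=p_{i+j},\qquad\psi(S)\subseteq S^*,\qquad\psi(W)\subseteq W.$$
Also $\pi\psi(z)=t_{j+1}$, the only common out-neighbour of $s$ and $t_j$.

The $\tau$-vertices have in-degree $r+3$, so by (P2) neither $\psi(t_0)$ nor $\psi(t_2)$ is one of them. Thus $j=-1$, and $\psi(t_1),\psi(z)$ are distinct $\tau$-vertices.

These two vertices share the in-neighbours $\psi(p_1)\in P^*$, $\psi(t_0)\in T^*$ and $\psi(S)$, so they have the same label. They also share the out-neighbour $\psi(t_2)\in X\cup\{z\}$. This vertex has out-neighbours in $W$, so it lies in $X$. But a $\tau$-vertex is determined by its label and its out-neighbour in $X$, a contradiction. ∎

The class $\mathcal C=\{J:H_J\text{ is }G\text{-free}\}$ is a $k$-class for $k=|V(G)|$. Indeed, it is closed under subgraphs, it contains the edgeless graphs by Claim 3, and it does not contain $G$. Moreover, a copy of $G$ in $H_J$ involves at most $k$ vertices $x$ of $J$, either directly or through some $\tau(x,\alpha)$.

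Let $J\in\mathcal C$ be the $m$-vertex graph given by Theorem 5. Although $\mathcal C$ depends on $n$, the constant $c_k$ does not. Extend $H_J$ to a $G$-saturated graph $H$, and count its arcs.

- There are $O(yn)$ arcs meeting $K\cup\{x_0\}$.
- No new arc enters $\tau(x,\alpha)$ from $V(J)$ or from another $\tau$-vertex, since it would extend $\varphi_{x,\alpha}$ to an embedding of $G$.
- No new arc goes from $\tau(x,\alpha)$ to a vertex $x'\in V(J)$, by Lemma 9 applied to $\varphi_{x',\alpha}$. So at most $n$ arcs meet a $\tau$-vertex and avoid $K\cup\{x_0\}$.
- The subgraph induced on $V(J)$ contains $J$ and belongs to $\mathcal C$, so it has at most $c_km\log m$ arcs.

Since $m=O(n/y^{r+2})$, the total is
$$O\!\left(yn+\frac{n\log n}{y^{r+2}}\right)=O\big(n(\log n)^{1/(r+3)}\big).$$
This proves Theorem 2. ∎

## 5. Edge-ordered graphs

### Proof of Theorem 3(a)

We work with graphs carrying a linear order on the vertices as well as on the edges. Subgraphs inherit both orders, and $k$-classes are defined as before. For suitable $k$, the graphs that are $\mathcal F$-free when the vertex order is ignored form a $k$-class $\mathcal C$.

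**Substitution.** A *socket* is a vertex $a$ of a graph $A$, together with a partition of the edges at $a$ into *runs*. Each run must be an interval of the edge order of $A$. Define $A[a\leftarrow X]$ as follows:

- The vertices of $X$, in their own order, take the place of $a$.
- Each run $R$ is replaced by its copies $R_x$ for $x\in V(X)$, placed one after another in the vertex order of $X$.
- The edges of $X$, in their own order, precede all other edges.

If $b$ is a socket of $B$, it becomes a socket of $A[a\leftarrow B]$ whose runs are its runs in $B$ and the runs $R_b$. With this convention (1) holds. The argument of Section 3.1 therefore applies unchanged. It gives a socket $(A,a)$ whose link $\mathcal M$ is a $k$-class satisfying Lemma 6 for all clonable sockets.

**The gadget.** In a blow-up, replace every vertex by an interval of vertices. Replace every edge by an interval of edges forming a complete bipartite graph, ordered lexicographically: pairs $xx'$ with $x<x'$ are compared first by $x$ and then by $x'$.

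Choose $H$ with the fewest edges such that $H(k)\notin\mathcal M$. Let $uv$, with $u<v$, be its smallest edge. By minimality and the definition of a $k$-class, every blow-up of $H-uv$ is in $\mathcal M$.

Define $B_i(p,q)$ as follows. Blow up $u$ to $p+i$ vertices, $v$ to a set $V$ of $q$ vertices, and every other vertex of $H$ to $k$ vertices. Let $U$ consist of the first $p$ copies of $u$, and delete all edges between $U$ and $V$.

We have $B_0(p,q)\in\mathcal M$ for all $p,q$, while $B_k(k,k)$ contains $H(k)$. As $\mathcal M$ is a $k$-class, we can fix $i$ such that
$$B_i(p,q)\in\mathcal M\ \text{ for all }p,q,\qquad B_{i+1}(k,k)\notin\mathcal M.\tag{2}$$

Each of $U$ and $V$ arises by substituting an edgeless graph into a socket. Its edges to a later blow-up class form one run, and each edge to an earlier class is a run by itself. This remains true of $V$ after a graph is substituted on $U$, since the inserted edges precede all others. Applying Lemma 6 twice, we may place any two members of $\mathcal M$ on $U$ and $V$ and remain in $\mathcal M$.

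**Completion.** Use this gadget to define $X_m\in\mathcal M$ by the balanced recursion of Section 3.3. Start with the $n$-vertex graph $A[a\leftarrow X_m]$. Scan its nonedges in decreasing lexicographic order, and add each as the new smallest edge whenever the graph stays in $\mathcal C$.

Call the result $H'$. A rejected pair, added to $H'$ as the smallest edge, still creates the copy that caused its rejection. So $H'$ is saturated in the required sense.

Let $Y$ be the subgraph of $H'$ induced on $V(X_m)$. All new edges precede all old ones, so $A[a\leftarrow Y]\subseteq H'$ and $Y\in\mathcal M$.

Consider a copy of $B_i(p,q)$ used in the recursion. The new edges between its sets $U$ and $V$ are ordered lexicographically and precede all edges of the copy. Suppose that $w\in U$ has $k$ predecessors in $U$ and $k$ neighbours in $V$. Then $Y$ contains $B_{i+1}(k,k)$, with $w$ as the first of the $i+1$ copies of $u$ joined to $V$. This contradicts (2).

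So at most $k(p+q)$ edges join $U$ and $V$. Summing over the recursion as in Section 3.3 shows that $H'$ has $O(n\log n)$ edges. ∎

### Proof of Theorem 3(b)

Let $H$ be saturated in the sense of $\mathrm{sat}_m$, with $n$ vertices and $e$ edges. Any two nonadjacent vertices $x,x'$ have common neighbours $v,w$ with $xv<xw$ and $x'v>x'w$.

Order $V(H)$ uniformly at random. Say that $x$ *survives* if the order of the edges at $x$ agrees with the random order of their other ends. This has probability $1/(\deg x)!$, and the survivors are pairwise adjacent.

At least $n/2$ vertices have degree at most $d=\lceil4e/n\rceil$, and at most $d+1$ of them survive. Taking expectations gives $n/2\le(d+1)!$. Hence $d=\Omega(\log n/\log\log n)$. ∎

### Proof of Theorem 3(c)

Call an edge-ordered graph with smallest edge $ab$ *bad* if neither the edges at $a$ nor the edges at $b$ form an initial segment of the edge order. An example is $ab<xy<aa'<bb'$ on six vertices.

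Every bad graph has a bad subgraph with at most five edges: keep $ab$ and two witnessing edges for each of $a$ and $b$. Let $\mathcal F$ be the finite family of bad graphs with at most five edges and no isolated vertices.

We claim that $H$ is $\mathcal F$-free if and only if its vertices can be ordered so that the smaller end of an edge is nondecreasing along the edge order. Given such an ordering, the edges at the first nonisolated vertex of any subgraph form an initial segment, so no subgraph is bad. Conversely, suppose that no subgraph is bad. Repeatedly delete an end of the smallest edge whose edges form an initial segment, and finally delete the remaining isolated vertices. The order of deletion is as required.

Given this ordering, any missing edge can be inserted at a position that keeps the smaller ends nondecreasing. So every graph that is $\mathcal F$-saturated in the sense of $\mathrm{sat}_e$ is complete. The lexicographically ordered complete graph is $\mathcal F$-free, and hence $\mathrm{sat}_e(n,\mathcal F)=\binom n2$. ∎

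## References

[1] V. Bošković and B. Keszegh, *Saturation and semisaturation of oriented graphs*, arXiv:2610.18600.

[2] V. Bošković and B. Keszegh, *Saturation of edge-ordered graphs*, arXiv:2408.00457.

[3] Z. Füredi, P. Horak, C. M. Pareek and X. Zhu, *Minimal oriented graphs of diameter 2*, Graphs Combin. 14 (1998), 345–350.

[4] G. Hansel, *Nombre minimal de contacts de fermeture nécessaires pour réaliser une fonction booléenne symétrique de n variables*, C. R. Acad. Sci. Paris 258 (1964), 6037–6040.

[5] M. S. Jacobson and C. Tennenhouse, *Oriented graph saturation*, J. Combin. Math. Combin. Comput. 80 (2012), 157–169.

[6] L. Kászonyi and Zs. Tuza, *Saturated graphs with minimal number of edges*, J. Graph Theory 10 (1986), 203–210.

[7] G. Katona and E. Szemerédi, *On a problem of graph theory*, Studia Sci. Math. Hungar. 2 (1967), 23–28.

[8] O. Pikhurko, *The minimum size of saturated hypergraphs*, Combin. Probab. Comput. 8 (1999), 483–492.
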